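\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qq}{{\bf Q}}
\newcommand{\rr}{{\bf R}}
\newcommand{\cc}{{\bf C}}
\newcommand{\pp}{{\bf P}}
\newcommand{\oo}{{\cal O}}
\newcommand{\jj}{{\cal J}}
\newcommand{\kk}{{\cal K}}
\newcommand{\vv}{{\cal V}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ord}{{\rm ord}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\mult}{{\rm mult}}
\newcommand{\base}{{\rm BS}}
\newcommand{\bp}{{\bf B}_+}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\begin{document}
\setcounter{section}{-1}
\title{The rate of vanishing of moving Seshadri constants}
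\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose a big divisor on a smooth complex projective variety $X$, of
dimension $n \geq 2$, moves away from the ample cone along a line. Its base
locus then grows by jumps. Nakamaye \cite{N2} showed that each jump is
announced numerically: the moving Seshadri constant tends to zero along the
subvariety $Y$ which is about to enter the base locus. In this paper we
determine how fast this must happen. The critical exponent is $1/\dim Y$,
whatever the codimension of $Y$. We also prove that moving Seshadri constants
are H\"older continuous functions of the divisor, uniformly in the point, with
an exponent depending only on $n$.

\medskip

We first recall the invariants involved, in the form given to them in
\cite{E1,E2}.

\begin{definition}
Write $\base(L)$ for the stable base locus of a $\qq$--divisor $L$. The
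augmented base locus $\bp(\xi)$ of a class $\xi \in N^1(X)_\rr$ is the
intersection of the sets $\base(L)$ over all $\qq$--divisors $L$ such that
$\xi - L$ is ample.
\end{definition}

\begin{definition}
Suppose $L$ is a $\qq$--divisor. If $x \notin \bp(L)$, the moving Seshadri
constant of $L$ at $x$ is
$$
\epsilon_m(x,L) = \lim_{k \ra \infty} \frac{\epsilon(x,M_k)}{k},
$$
where $M_k$ is the moving part of $|kL|$ on a resolution of its base ideal
which is an isomorphism near $x$. If $Y$ is a subvariety of dimension
$d \geq 1$, let $H^0(X|Y,kL)$ be the image of $H^0(X,kL)$ in $H^0(Y,kL)$. The
restricted volume of $L$ along $Y$ is
$$
\vol_{X|Y}(L) = \limsup_{k \ra \infty} \frac{\dim H^0(X|Y,kL)}{k^d/d!}.
$$
In both cases $k$ runs through sufficiently divisible integers.
\end{definition}

By \cite{E2}, Theorem A and \S 6, the functions $\epsilon_m(x,\cdot)$ and
$\vol_{X|Y}^{1/d}$ extend to positive concave functions, homogeneous of degree
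one, on the open convex cones of real classes $\xi$ with $x \notin \bp(\xi)$
and with $Y \not\subset \bp(\xi)$ respectively. In particular they increase
when an ample class is added. Moreover
\begin{equation}
\epsilon_m(x,\xi)^d \leq \vol_{X|Y}(\xi), \qquad x \in Y \setminus \bp(\xi).
\label{sv}
\end{equation}
One sets $\epsilon_m(x,\xi) = 0$ when $x \in \bp(\xi)$. The set $\bp(\xi)$ has
no isolated points (\cite{E2}, Proposition 1.1).

\begin{theorem}[\cite{N2}, \cite{E2}]
Suppose $D \in N^1(X)_\rr$ and $A$ is ample. Let $Y$ be an irreducible
component of $\bp(D)$ which is not contained in $\bp(D+\beta A)$ for any
$\beta > 0$. Then $\vol_{X|Y}(D+\beta A)$ and $\epsilon_m(x,D+\beta A)$, for
$x \in Y$, tend to zero as $\beta$ decreases to zero.
\label{old}
\end{theorem}

The statement on Seshadri constants, at a general point of $Y$, is Theorem 0.8
of \cite{N2}. The version above is due to Ein, Lazarsfeld, Musta\c{t}\u{a},
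Nakamaye, and Popa, who deduce from it that $\epsilon_m(x,\cdot)$ is
continuous on all of $N^1(X)_\rr$ (\cite{E2}, Theorem 6.2). Boucksom,
Cacciola, and Lopez \cite{BCL} proved on normal varieties, in any
characteristic, that the restricted volume of a line bundle vanishes on each
component of its augmented base locus. Murayama \cite{M} proved on complete
varieties over any field that $\epsilon_m(x,\cdot)$ is locally Lipschitz on
the open cone where $x \notin \bp$. None of these results gives a rate at the
boundary of that cone. A linear bound for the restricted volume is available
when $D$ is nef, since then $D^d \cdot Y = 0$ \cite{N1,E2}; when $Y = X$
(\cite{L}, Theorem 2.2.44); and when $Y$ is a divisor, by combining
\cite{BFJ} with the $C^{1,1}$ regularity of the volume due to Cao and Tosatti
\cite{CT}. Our main theorem holds for every $D$ and every $Y$.

\begin{theorem}
Let $D$, $A$, and $Y$ be as in Theorem \ref{old} and let $d = \dim Y$. For
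every $\gamma < 1$ there is a constant $C$ such that
$$
\vol_{X|Y}(D+\beta A) \leq C\beta^{\gamma}
\qquad \mbox{and} \qquad
\epsilon_m(x,D+\beta A) \leq C\beta^{\gamma/d}
$$
for all $0 < \beta \leq 1$ and all $x \in Y$.
\label{main}
\end{theorem}

For every pair $1 \leq d \leq n$, Example \ref{ex} shows that neither
inequality holds in general with $\gamma > 1$. We do not settle the endpoint
$\gamma = 1$, which is discussed at the end of the paper.

The constant in Theorem \ref{main} depends on $D$ and $Y$. With diophantine
applications in view, Nakamaye asked in \cite{N2} for a more effective form of
his results. At the price of a smaller exponent we obtain a bound in which the
point and the base locus do not appear.

\begin{theorem}
There are constants $\kappa, C > 0$, depending only on $n$, with the following
property. Suppose $A$ is very ample, $T_X \otimes A$ is globally generated,
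and $H^1(X,A) = 0$. Then for all $x \in X$, all $\xi \in N^1(X)_\rr$, and all
$h > 0$
$$
0 \leq \epsilon_m(x,\xi) - \epsilon_m(x,\xi - hA)
\leq C\, \vol(\xi+A)\, h^{\kappa}.
$$
In particular, the functions $\epsilon_m(x,\cdot)$ are $\kappa$--H\"older
continuous on bounded subsets of $N^1(X)_\rr$, uniformly in $x$.
\label{holder}
\end{theorem}

Any large multiple of an ample divisor can serve as $A$. The theorem shows
that $x$ stays outside $\bp(\xi - hA)$ as long as
$C\,\vol(\xi+A)h^\kappa < \epsilon_m(x,\xi)$.

The proofs of Theorem \ref{old} in \cite{N2,E2} construct sections of small
order along $Y$. We keep one of their ingredients, the linear growth of the
order of vanishing along $Y$, and replace the construction of sections by a
computation of a mixed second difference of the volume function. One direction
is $A$. The other is a divisor $Z$, on a blow--up of $X$, which approximates
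the base ideal at the generic point of $Y$. The derivative in the direction
$Z$ is a sum of restricted volumes and controls $\vol_{X|Y}$. The derivative
in the direction $A$ has a concavity property, which is also the basis of
\cite{CT}. Comparing the two shows that the first derivative grows at most
linearly near the wall where it vanishes. This estimate is invariant under
change of scale, so it can be iterated.

In \S 1 we prove Theorem \ref{main} and give the example. In \S 2 we use the
same lemmas to prove Theorem \ref{holder}.

\medskip
\noindent {\em Notation and Conventions}
\begin{itemize}
\item We use the same letter for a divisor, its numerical class, and its
pull--back to a birational model.
\item If $v$ is a divisorial valuation and $L$ a big $\qq$--divisor,
$v(\|L\|)$ is the infimum of $v(\Gamma)$ over effective $\Gamma \sim_\qq L$.
By \cite{E1} this extends to a continuous, convex, homogeneous function on the
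big cone. It does not increase when an ample class is added, and
$v(\|\xi\|) = 0$ if the center of $v$ is not contained in $\bp(\xi)$.
\item We use the following results of Boucksom, Favre, and Jonsson
(\cite{BFJ}, Theorems A and B and \S 2) on a smooth projective $n$--fold
$X'$. The volume is of class $C^1$ on the big cone, with differential
$n\langle \xi^{n-1} \rangle$ at $\xi$, and
$\langle \xi^{n-1} \rangle = \xi^{n-1}$ if $\xi$ is big and nef. If $\xi$ is
big and rational and $E$ is any prime divisor, then
\begin{equation}
\langle \xi^{n-1} \rangle \cdot E = \vol_{X'|E}(\xi).
\label{bfj}
\end{equation}
If $A$ is nef, then $I(\xi) = \langle \xi^{n-1} \rangle \cdot A$ is the
supremum of $P^{n-1} \cdot A$ over nef classes $P$ on higher models with
$\xi - P$ pseudoeffective. Hence $I$ does not decrease when a pseudoeffective
class is added and, by the Khovanskii--Teissier inequalities, $I^{1/(n-1)}$ is
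concave on the big cone.
\end{itemize}

\section{The exponent of vanishing}

We may replace $A$ in Theorem \ref{main} by any other ample class, so we
assume from now on that $A$ satisfies the hypotheses of Theorem \ref{holder}.

Suppose first that $Y = X$. The function $\beta \mapsto \vol(D+\beta A)$
vanishes at $0$ and is convex, because its derivative $nI(D+\beta A)$ is
non--decreasing. Therefore
\begin{equation}
\vol(D+\beta A) \leq \beta\, \vol(D+\beta A + A),
\label{top}
\end{equation}
which together with (\ref{sv}) proves Theorem \ref{main} in this case.

Now let $Y \neq X$ have codimension $c = n-d$ and generic point $\eta$. Since
$\bp(D-sA) = \bp(D)$ for small $s > 0$ \cite{E1}, we can fix $s_0 > 0$ such
that
\begin{equation}
\mbox{$Y$ is an irreducible component of $\bp(D-sA)$ for $0 \leq s \leq s_0$.}
\label{comp}
\end{equation}
These classes are then big. Let $\vv$ be the set of divisorial valuations with
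center $Y$. For $v \in \vv$ we have $v(\|D+\beta A\|) = 0$ for all $\beta > 0$,
hence $v(\|D\|) = 0$. By convexity
$$
\phi_v(s) = \frac{v(\|D-sA\|)}{s}
$$
is a non--decreasing function of $s \in (0,s_0]$.

The proof of Theorem \ref{main} rests on five lemmas. The first two concern
the base ideals at $\eta$.

\begin{lemma}
For $0 < s \leq s_0$ we have $\ord_Y(\|D-sA\|) \geq s$.
\label{l1}
\end{lemma}

This is Lemma 1.4 of \cite{N2} in our normalization, and it comes from the
differentiation argument of \cite{ELN}.

\begin{lemma}
{\rm (a)} Suppose $0 < \theta < \theta' \leq s_0$. There are an integer
$p > 0$ and an integral divisor $L$, with $p(D-\theta A) - L$ ample, such that
the base ideal $\fa$ of $|L|$ satisfies
$$
v(\|D-\theta A\|) \leq \frac{v(\fa)}{p} \leq v(\|D-\theta' A\|)
$$
for every divisorial valuation $v$.

{\rm (b)} For every $\delta > 0$ there is $\theta' \in (0,s_0]$ such that
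$\phi_v(s) \geq (1-\delta)\phi_v(\theta')$ for all $v \in \vv$ and all
$s \in (0,s_0]$.
\label{l2}
\end{lemma}

Part (b) says that the base ideals grow almost linearly near $s = 0$,
simultaneously for all valuations centered on $Y$.

Fix $\theta$, $\theta'$, $p$, $L$, and $\fa$ as in part (a). Let
$\mu: X' \ra X$ be any birational morphism, with $X'$ smooth and projective,
such that $\fa \cdot \oo_{X'}$ is invertible. Call a prime divisor
$E \subset X'$ {\em horizontal} if $\mu(E) = Y$. Summing over the finitely
many horizontal divisors, put
$$
Z = \frac{1}{p}\sum_E \ord_E(\fa)\,E, \qquad
N_s = \sum_E \ord_E(\|D-sA\|)\,E, \qquad
M = \frac{1}{p}L - Z.
$$
Thus $N_\theta \leq Z \leq N_{\theta'}$. If the center of a valuation $v$
properly contains $Y$, then $v(\fa) = 0$ by (\ref{comp}) and Lemma \ref{l2}.
Consequently the sections of $L$ generate $\oo_{X'}(pM)$ over a neighborhood
of $\eta$.

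If $B$ is a $\qq$--divisor with $D-sA-B$ ample, every section of $kB$ vanishes
along $kN_s$. By continuity of the volume it follows that
\begin{equation}
\vol(D-sA-N) = \vol(D-sA) \qquad \mbox{whenever } 0 \leq N \leq N_s.
\label{fixed}
\end{equation}

For a big class $\xi$ on $X'$ set
$$
G(\xi) = \langle \xi^{n-1} \rangle \cdot Z.
$$
This function is continuous, non--negative, and homogeneous of degree $n-1$.
Let $\kk \subset N^1(X')_\rr$ be the closed convex cone generated by the
effective divisors with no horizontal component. Multiplying sections by an
equation of such a divisor, and using (\ref{bfj}) and continuity, gives
\begin{equation}
G(\xi+\zeta) \geq G(\xi) \qquad \mbox{for all } \zeta \in \kk.
\label{mono}
\end{equation}
The cone $\kk$ contains $M$ and the ample classes of $X$. It also contains
$D$, as $Y \not\subset \bp(D+\beta A)$ for $\beta > 0$.

We will work with the two parameter family
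$$
\xi(r,u) = D - r\theta A - uZ, \qquad 0 \leq r,u \leq 1,
$$
and we write $G(r,u)$ and $I(r,u)$ for the values of $G$ and $I$ at
$\xi(r,u)$. Each of $\xi(0,1)$ and $\xi(1,1)$ is the sum of $M$ and an ample
class of $X$. By convexity all the classes $\xi(r,u)$ are big, and
$\xi(r,u) \in \kk$ when $r \leq u$. Finally define
$$
\lambda(w) = w^{1-c}\, G\big(D + w(D-Z)\big), \qquad w > 0.
$$

\begin{lemma}
For all $w > 0$ we have
$\lambda(w) \geq \theta^c\, \vol_{X|Y}(D + w\theta A)$.
\label{l3}
\end{lemma}

It is therefore enough to show that $\lambda(w)$ decays quickly as $w \ra 0$.

\begin{lemma}
The function $\lambda$ is non--decreasing, and for $0 \leq r < u < 1$
$$
u^{c-1}(1-u)^d\, \lambda\Big(\frac{u-r}{1-u}\Big) \leq G(r,u) \leq
G(0,u) = u^{c-1}(1-u)^d\, \lambda\Big(\frac{u}{1-u}\Big).
$$
\label{l4}
\end{lemma}

The factor $u^{c-1}$ is the contribution of the fibres of $Z$ over $Y$. The
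point of the lower bound is that it retains this factor, rather than
$(u-r)^{c-1}$.

\begin{lemma}
Suppose $0 < \sigma \leq 1/16$, $0 \leq r_0 \leq r_1 \leq 1$, and
$0 \leq u_0 \leq u_1 \leq 2\sigma$. Then
$$
\int_{u_0}^{u_1} \big(G(r_0,u) - G(r_1,u)\big)\,du \leq
2^{n-2}\,\frac{u_1-u_0}{\sigma}
\int_{2\sigma}^{3\sigma} \big(G(r_0,u) - G(r_1,u)\big)\,du.
$$
\label{l5}
\end{lemma}

Lemma \ref{l5} bounds the variation of $G$ near the diagonal $r = u$ by its
variation well inside the region $r < u$, where (\ref{mono}) applies.

\pf{Theorem \ref{main}}
We may assume $\gamma > 0$. Choose $0 < \delta < 1/4$ so small that
$$
n6^n\delta \leq (\delta/4)^\gamma.
$$
Take $\theta'$ from Lemma \ref{l2}(b), with $\delta/2$ in place of $\delta$,
and carry out the construction above with $\theta = (1-\delta/2)\theta'$. For
$0 < r \leq 1$ we obtain
$$
N_{r\theta} \geq (1-\delta/2)^2\, rN_{\theta'} \geq (1-\delta)\, rZ.
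$$
By (\ref{fixed}) the volume of $\xi(r,u)$ is independent of $u$ for
$0 \leq u \leq (1-\delta)r$. Its derivative in $u$ is $-nG(r,u)$, so
\begin{equation}
G(r,u) = 0 \qquad \mbox{for } 0 \leq u \leq (1-\delta)r.
\label{wall}
\end{equation}

Let $0 < \sigma \leq 1/16$. We apply Lemma \ref{l5} with
$$
r_0 = \sigma, \quad r_1 = (1+4\delta)\sigma, \quad
u_0 = (1+\delta)\sigma, \quad u_1 = (1+2\delta)\sigma.
$$
Suppose $u_0 \leq u \leq u_1$. Since $u_1 \leq (1-\delta)r_1$, we have
$G(r_1,u) = 0$ by (\ref{wall}), while Lemma \ref{l4} gives
$$
G(r_0,u) \geq 2^{-d}\sigma^{c-1}\lambda(\delta\sigma).
$$
Suppose instead that $2\sigma \leq u \leq 3\sigma$. Then
$\xi(2\sigma,u) \in \kk$ and
$$
\xi(r_1,u) = (1-4\delta)\,\xi(r_0,u) + 4\delta\, \xi(2\sigma,u).
$$
Hence $G(r_1,u) \geq (1-4\delta)^{n-1}G(r_0,u)$ by (\ref{mono}). As
$u/(1-u) \leq 4\sigma$, Lemma \ref{l4} yields
$$
G(r_0,u) - G(r_1,u) \leq 4n\delta\, G(r_0,u)
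\leq 4n\delta\,(3\sigma)^{c-1}\lambda(4\sigma).
$$
Substituting these estimates in Lemma \ref{l5} gives
$$
\delta\sigma \cdot 2^{-d}\sigma^{c-1}\lambda(\delta\sigma) \leq
2^{n-2}\delta \cdot \sigma \cdot 4n\delta\,(3\sigma)^{c-1}\lambda(4\sigma),
$$
and so
\begin{equation}
\lambda(\delta\sigma) \leq n6^n\delta\,\lambda(4\sigma),
\qquad 0 < \sigma \leq 1/16.
\label{step}
\end{equation}
With $q = \delta/4$, our choice of $\delta$ turns this into
$\lambda(qw) \leq q^\gamma\lambda(w)$ for $0 < w \leq 1/4$. Iterating, and
using the monotonicity of $\lambda$, we find $\lambda(w) = O(w^\gamma)$ as
$w \ra 0$. Lemma \ref{l3} now gives the first inequality of Theorem \ref{main}
for small $\beta$, and hence for $\beta \leq 1$ after enlarging $C$. The
second inequality follows from (\ref{sv}).

\pf{Lemma \ref{l1}}
For any line bundle $B$, the sheaf of differential operators
$B \ra B \otimes A$ of order at most one is an extension of $T_X \otimes A$ by
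$A$. As $H^1(X,A) = 0$, every section of $T_X \otimes A$ is the symbol of a
global operator. These symbols generate $T_X \otimes A$. So if a section of $B$
has order $j \geq 1$ along $Y$, one of the operators sends it to a section of
$B+A$ of order $j-1$. After $j$ steps we reach a section of $B+jA$ which does
not vanish along $Y$.

Suppose the lemma fails. By continuity there are a $\qq$--divisor $B$, with
$D-sA-B$ ample, and a section of some multiple $kB$ whose order along $Y$ is
$j < ks$. Then $Y \not\subset \base(B + \frac{j}{k}A)$, and
$D - B - \frac{j}{k}A$ is ample. This contradicts $Y \subset \bp(D)$.

\pf{Lemma \ref{l2}}
We claim that there is $b > 0$ with the following property. For every big
class $\zeta$ there is an integral divisor $L_\zeta$, with
$\zeta + bA - L_\zeta$ ample, whose base ideal $\fa_\zeta$ satisfies
\begin{equation}
v(\|\zeta + bA\|) \leq v(\fa_\zeta) \leq v(\|\zeta\|)
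\qquad \mbox{for all } v.
\label{sandwich}
\end{equation}
For $b_0$ large, the set of ample classes $\alpha$ with $b_0A - \alpha$ ample
contains a fundamental domain for the lattice of integral classes. Hence for
every $\zeta$ there is an integral divisor $B$ with $B - \zeta$ and
$\zeta + b_0A - B$ ample. Put
$$
L_\zeta = K_X + (n+1)A + B,
$$
and take $b$ such that $(b-b_0-n-1)A - K_X$ is ample. The sheaf
$\oo_X(L_\zeta) \otimes \jj(\|B\|)$ is globally generated (\cite{L}, Corollary
11.2.13), so $\fa_\zeta$ contains the asymptotic multiplier ideal
$\jj(\|B\|)$. By subadditivity \cite{DEL}, the base ideal of $|kB|$ lies in
$\jj(\|B\|)^k$ for all $k$. Therefore
$$
v(\fa_\zeta) \leq v(\jj(\|B\|)) \leq v(\|B\|) \leq v(\|\zeta\|).
$$
The other inequality in (\ref{sandwich}) holds because $\zeta + bA - L_\zeta$
is ample.

Part (a) follows on taking $\zeta = p(D-\theta' A)$ with
$p(\theta'-\theta) \geq b$.

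For (b), fix $k > b$ with $b/k \leq \delta$. For each real $m \geq k/s_0$ let
$\fa_m$ be the ideal attached to $\zeta = mD - kA$. Since $X$ is noetherian,
the sum of all the $\fa_m$ is the sum of finitely many of them, say
$\fa_{m_1}, \ldots, \fa_{m_l}$. Put $\theta' = (k-b)/\max_i m_i$. If
$v \in \vv$, $s \in (0,s_0]$, and $m = k/s$, then (\ref{sandwich}) gives
$$
k\phi_v(s) \geq v(\fa_m) \geq \min_i v(\fa_{m_i})
\geq (k-b)\min_i \phi_v\Big(\frac{k-b}{m_i}\Big) = (k-b)\phi_v(\theta'),
$$
as required.

\pf{Lemma \ref{l3}}
By continuity we may assume that $w$ is rational. Let $B$ be a $\qq$--divisor
such that $D + w\theta A - B$ is ample and $Y \not\subset \bp(B)$. Such
divisors come arbitrarily close to $D + w\theta A$. Since
$$
D + w(D-Z) = (D + w\theta A) + w\,\xi(1,1),
$$
it suffices by (\ref{mono}) to prove that
$G(B+wM) \geq w^{c-1}\theta^c\,\vol_{X|Y}(B)$.

By \cite{E2}, Proposition 2.11 and Theorem 2.13, $\vol_{X|Y}(B)$ is the
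supremum of the numbers $P^d \cdot Y_1$ obtained as follows. The map
$X_1 \ra X$ is a smooth projective birational model which is an isomorphism
near $\eta$, $Y_1$ is the strict transform of $Y$, and $B = P + F_1$ on $X_1$,
where $P$ is an ample $\qq$--divisor and $F_1$ is effective and does not
contain $Y_1$. Fix such data. Write also $M = M_1 + F$, where $pM_1$ is the
moving part of $|L|$ on $X'$. The image of $F$ in $X$ does not contain $Y$.

Choose a smooth model $X''$ which dominates $X'$ and $X_1$ and is isomorphic
to $X'$ over a neighborhood of $\eta$. The strict transform $E''$ of a
horizontal divisor $E$ maps onto $Y_1$, so it is not a component of the
pull--back of $F_1 + wF$. As $P + wM_1$ is big and nef, (\ref{bfj}) gives
\begin{align*}
\vol_{X'|E}(B+wM) &\geq \vol_{X''|E''}(P+wM_1) = (P+wM_1)^{n-1} \cdot E'' \\
&\geq w^{c-1}\, P^d \cdot M_1^{c-1} \cdot E''
= w^{c-1}\,(P^d \cdot Y_1)\,(M^{c-1} \cdot E_\eta).
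\end{align*}
Here $E_\eta$ is the generic fibre of $E \ra Y$, and the last intersection
number is computed over the function field of $Y$. Multiply by the coefficient
of $E$ in $Z$ and sum. By the description of the Samuel multiplicity $e$
through Segre classes (\cite{Fu}, \S\S 4.2 and 4.3), the result is
$$
G(B+wM) \geq w^{c-1}\,(P^d \cdot Y_1)\,\frac{e(\fa\oo_{X,\eta})}{p^c}.
$$
The ring $\oo_{X,\eta}$ is regular of dimension $c$, so
$e(\fa\oo_{X,\eta}) \geq \ord_Y(\fa)^c$. Finally $\ord_Y(\fa) \geq p\theta$ by
Lemmas \ref{l1} and \ref{l2}(a).

\pf{Lemma \ref{l4}}
We will show that if $\xi = \zeta - uZ$ is big, with $\zeta \in N^1(X)_\rr$
and $u > 0$, then
\begin{equation}
G(\xi + \tau M) \geq \Big(\frac{u+\tau}{u}\Big)^{c-1} G(\xi)
\qquad \mbox{for all } \tau \geq 0.
\label{growth}
\end{equation}
Granting this, (\ref{mono}) allows us to replace $M$ in (\ref{growth}) by
$\xi(0,1) = D-Z$ or by $\xi(1,1)$. The first choice shows that $\lambda$ is
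non--decreasing. The second, applied to the decomposition
$$
\xi(r,u) = \big((1-u)D + (u-r)(D-Z)\big) + r\,\xi(1,1),
$$
gives the lower bound for $G(r,u)$, since by homogeneity
$$
G\big((1-u)D + (u-r)(D-Z)\big) =
(u-r)^{c-1}(1-u)^d\,\lambda\Big(\frac{u-r}{1-u}\Big).
$$
For $r = 0$ this identity is the formula for $G(0,u)$. The inequality
$G(r,u) \leq G(0,u)$ is a case of (\ref{mono}).

To prove (\ref{growth}) we use a form of Macaulay's growth estimate for
ideals. Let $U$ be a complex vector space and let $W$ be a graded submodule of
$U \otimes \cc[y_1,\ldots,y_c]$ with finite dimensional graded pieces. Then
\begin{equation}
\dim W_j \Big/ \binom{j+c-1}{c-1} \quad \mbox{is non--decreasing in $j$.}
\label{mac}
\end{equation}
Indeed, $W_j$ and $W_{j+1}$ involve only a finite dimensional subspace of $U$.
Choose a basis of this subspace and a monomial order, and let $S_j$ be the set
of leading monomials $e \otimes y^\alpha$ of elements of $W_j$, so that
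$|S_j| = \dim W_j$. Multiplication by $y_i$ injects $S_j$ into $S_{j+1}$, and
hence
$$
(j+c)|S_j| = \sum_{i=1}^c \sum_{e \otimes y^\alpha \in S_j} (\alpha_i+1)
\leq \sum_{i=1}^c \sum_{e \otimes y^\alpha \in S_{j+1}} \alpha_i
= (j+1)|S_{j+1}|.
$$
This is (\ref{mac}).

By continuity we may assume that $\zeta$, $u$, and $\tau$ are rational. Write
$\xi = B + uM$ with $B$ a $\qq$--divisor on $X$. By (\ref{bfj}) it suffices to
prove (\ref{growth}) with $\vol_{X'|E}$ in place of $G$, for each horizontal
$E$ such that $\vol_{X'|E}(\xi) > 0$. For such an $E$ the class $\xi|_E$ is
big. So $M$ is big on $E_\eta$, which is an integral projective scheme of
dimension $c-1$ over the function field $K$ of $Y$.

The global sections of $pM$ have no common zero on $E_\eta$, and so neither do
$c$ general sections $y_1,\ldots,y_c \in H^0(X',pM)$. They define a morphism
$E_\eta \ra \pp^{c-1}_K$, which is surjective because $M$ is big on $E_\eta$.
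Consequently
$$
Q = \bigoplus_{j \geq 0} H^0(E_\eta, jpM)
$$
is a finitely generated torsion free graded module over $K[y_1,\ldots,y_c]$.
It therefore embeds in $K^l \otimes_\cc \cc[y_1,\ldots,y_c]$, for some $l$, by
a homomorphism which raises degrees by a fixed integer $j_0 \geq 0$.

For $k$ sufficiently divisible, a trivialization of $kB$ at $\eta$ makes
$$
\bigoplus_{j \geq 0} H^0(X'|E,\, kB + jpM)
$$
a graded $\cc[y_1,\ldots,y_c]$--submodule of $Q$. Apply (\ref{mac}) to its
pieces of index $j = ku/p$ and $j' = k(u+\tau)/p$. We obtain
$$
\dim H^0(X'|E,\,k(\xi+\tau M)) \geq
\frac{\binom{j'+j_0+c-1}{c-1}}{\binom{j+j_0+c-1}{c-1}}\,
\dim H^0(X'|E,\,k\xi).
$$
Since $j_0$ does not depend on $k$, the ratio of binomial coefficients tends
to $((u+\tau)/u)^{c-1}$ as $k \ra \infty$. This proves (\ref{growth}).

\pf{Lemma \ref{l5}}
The function $V(r,u) = \vol(\xi(r,u))$ is of class $C^1$, with partial
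derivatives $-n\theta I(r,u)$ and $-nG(r,u)$. Computing
$$
V(r_0,u_0) - V(r_0,u_1) - V(r_1,u_0) + V(r_1,u_1)
$$
in two ways gives, for any rectangle in the unit square,
\begin{equation}
\int_{u_0}^{u_1} \big(G(r_0,u) - G(r_1,u)\big)\,du =
\theta\int_{r_0}^{r_1} \big(I(r,u_0) - I(r,u_1)\big)\,dr.
\label{mixed}
\end{equation}
Fix $r$. The function $g(u) = I(r,u)^{1/(n-1)}$ is non--negative,
non--increasing, and concave on $[0,1]$. In particular
$g(3\sigma) \geq g(0)/2$. Using the mean value theorem for the function
$z^{n-1}$ and the concavity of $g$, we get
\begin{align*}
I(r,u_0) - I(r,u_1) &\leq (n-1)g(0)^{n-2}\big(g(u_0) - g(u_1)\big) \\
&\leq (n-1)g(0)^{n-2}\,\frac{u_1-u_0}{\sigma}\big(g(2\sigma)-g(3\sigma)\big) \\
&\leq 2^{n-2}\,\frac{u_1-u_0}{\sigma}\big(I(r,2\sigma) - I(r,3\sigma)\big).
\end{align*}
Integrating over $[r_0,r_1]$ and applying (\ref{mixed}) to both sides proves
the lemma. This completes the proof of Theorem \ref{main}.

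\begin{example}
\label{ex}
\rm Fix $1 \leq d \leq n$. Let $R$ be the ring of integers of a totally real
field of degree $d$, embedded as a lattice in $\rr^d$, and let $S$ be the
abelian variety $\cc^d/(R + \sqrt{-1}R)$. For $a \in \rr^d$ the hermitian form
$\sum a_i|z_i|^2$ defines a class $\zeta(a) \in N^1(S)_\rr$. It is integral if
$a \in R$ and ample if all $a_i > 0$. A unit of $R$ acts on $S$ and multiplies
the $a_i$ by the squares of its conjugates. By Dirichlet's unit theorem this
action is cocompact on the set where all $a_i > 0$ and $a_1 \cdots a_d = 1$.
The Seshadri constant on $S$ is independent of the point, and it is positive,
continuous, and homogeneous on the ample cone. So there is $c_0 > 0$ with
$$
\epsilon(\zeta(a)) \geq c_0\,(a_1 \cdots a_d)^{1/d}
\qquad \mbox{whenever all } a_i > 0.
$$

Let $H$ be very ample on $S$. Let $\pi: X \ra S$ be the projective bundle of
rank one quotients of $\oo_S \oplus H^{\oplus(n-d)}$, and let $Y$ be the
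section given by the quotient $\oo_S$. The bundle $\oo_X(1)$ is globally
generated, is trivial on $Y$, and embeds $X \setminus Y$. Put
$$
D = \oo_X(1) + \pi^\ast\zeta(0,1,\ldots,1), \qquad
A = \oo_X(1) + \pi^\ast\zeta(1,\ldots,1).
$$
Then $D$ is nef, $A$ is ample, and $\bp(D) \subset Y$. Equality holds because
$D|_Y$ is not big. If a curve $\Gamma$ through $x$ lies in a fibre of $\pi$,
then $\oo_X(1) \cdot \Gamma \geq \mult_x\Gamma$. Otherwise
$\mult_{\pi(x)}\pi_\ast\Gamma \geq \mult_x\Gamma$. Hence
$$
\epsilon_m(x,D+\beta A) = \epsilon(x,D+\beta A)
\geq \min\{1,\, c_0\beta^{1/d}\}
$$
for every $x$, and by (\ref{sv}) we have
$\vol_{X|Y}(D+\beta A) \geq c_0^d\beta$ for small $\beta$. Thus neither
inequality of Theorem \ref{main} holds with $\gamma > 1$. Taking $d = n$ also
shows that the exponent in Theorem \ref{holder} cannot exceed $1/n$.
\end{example}

\section{H\"older continuity of Seshadri constants}

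The noetherian argument in Lemma \ref{l2}(b) gives no control on $\theta'$. To
obtain uniform estimates we do without it, and choose a new divisor $Z$ at
each scale. Throughout this section $C$ denotes a constant $\geq 1$, depending
only on $n$, which may change from line to line. In the next two lemmas $D$,
$A$, $Y \neq X$, and $s_0$ are as in \S 1.

\begin{lemma}
Let $0 < \theta < \theta' \leq s_0$ be arbitrary, and let $X'$, $Z$, $N_s$,
and $\lambda$ be constructed as in \S 1. Then for $0 < \sigma \leq 1/16$
\begin{align*}
\lambda(1/4) &\leq C\big(\vol(D) - \vol(D - N_{\theta'})\big), \\
\vol(D) - \vol(D - N_{\sigma\theta}) &\leq
C\sigma^c\big(\lambda(4\sigma) - \lambda(\sigma)\big).
\end{align*}
\label{l6}
\end{lemma}

\pf{Lemma \ref{l6}}
Since $Z \leq N_{\theta'}$, Lemma \ref{l4} gives
$$
\vol(D) - \vol(D-N_{\theta'}) \geq n\int_0^1 G(0,u)\,du
\geq n\lambda(1/4)\int_{1/5}^1 u^{c-1}(1-u)^d\,du,
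$$
which is the first inequality.

For the second, put $N = N_{\sigma\theta}$. The functions $\phi_v$ are
non--decreasing, so $N \leq \sigma N_\theta \leq \sigma Z$. By (\ref{fixed})
the classes $\xi(\sigma,0)$ and $\xi(\sigma,0) - N$ have the same volume.
Using in turn the monotonicity of $I$, the identity (\ref{mixed}), and Lemma
\ref{l5}, we find
\begin{align*}
\vol(D) - \vol(D-N)
&= n\theta\int_0^\sigma \big(I(\xi(r,0)) - I(\xi(r,0)-N)\big)\,dr \\
&\leq n\theta\int_0^\sigma \big(I(r,0) - I(r,\sigma)\big)\,dr \\
&= n\int_0^\sigma \big(G(0,u) - G(\sigma,u)\big)\,du \\
&\leq n2^{n-2}\int_{2\sigma}^{3\sigma} \big(G(0,u) - G(\sigma,u)\big)\,du.
\end{align*}
By Lemma \ref{l4} the last integrand is at most
$(3\sigma)^{c-1}(\lambda(4\sigma) - \lambda(\sigma))$.

\begin{lemma}
There is $\kappa_0 \in (0,1)$, depending only on $n$, such that
$$
\vol_{X|Y}(D+\beta A) \leq
C\,\frac{\vol(D)}{s_0^c}\Big(\frac{\beta}{s_0}\Big)^{\kappa_0}
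\qquad \mbox{for } 0 < \beta \leq s_0/16.
$$
\label{l7}
\end{lemma}

\pf{Lemma \ref{l7}}
Put $s_j = 4^{-j}s_0$ and choose $J \geq 1$ with
$s_{J+2} < \beta \leq s_{J+1}$. For $1 \leq j \leq J$ apply Lemma \ref{l2}(a)
with $\theta = s_j$ and $\theta' = s_{j-1}$. Choose a single model $X'$ on
which all $J$ ideals become invertible. Let $\lambda_j$ be the resulting
functions and set
$$
a_j = s_j^{-c}\lambda_j(1/4), \qquad R_j = \sum_{i \geq j} a_i,
$$
with $a_j = 0$ for $j > J$. By Lemma \ref{l3} we have
$\vol_{X|Y}(D+\beta A) \leq a_J$.

Suppose $j+3 \leq i \leq J$ and let $\sigma = s_{i-1}/s_j \leq 1/16$. The
first inequality of Lemma \ref{l6} for the index $i$, followed by the second
for the index $j$, gives
$$
a_i \leq Cs_i^{-c}\big(\vol(D) - \vol(D-N_{s_{i-1}})\big)
\leq Cs_j^{-c}\big(\lambda_j(4\sigma) - \lambda_j(\sigma)\big).
$$
As $i$ varies, $\sigma$ takes the values $4^{-2}, 4^{-3}, \ldots$, so the sum
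over $i$ telescopes. Thus for some $C_1 \geq 1$ depending only on $n$
$$
R_{j+3} \leq C_1a_j \leq C_1(R_j - R_{j+3}).
$$
Define $\kappa_0$ by $64^{-\kappa_0} = C_1/(C_1+1)$. Then
$R_{j+3} \leq 64^{-\kappa_0}R_j$, and so
$$
a_J = R_J \leq C4^{-J\kappa_0}R_1 \leq C(\beta/s_0)^{\kappa_0}R_1.
$$
Finally $R_1 \leq a_1+a_2+a_3+C_1a_1 \leq C\,\vol(D)s_0^{-c}$, by the first
inequality of Lemma \ref{l6}.

\pf{Theorem \ref{holder}}
If $x \in \bp(\xi)$ both Seshadri constants vanish, so assume
$x \notin \bp(\xi)$. Write $\xi_u = \xi - uA$ and $V = \vol(\xi+A) \geq 1$.
Let $t > 0$ be the least number with $x \in \bp(\xi_t)$. We first show that
\begin{equation}
\epsilon_m(x,\xi) \leq CVt^\kappa, \qquad
\mbox{where } \rho = \frac{\kappa_0}{2n} \mbox{ and } \kappa = \rho^{n+1}.
\label{dist}
\end{equation}
By (\ref{sv}) we always have $\epsilon_m(x,\xi) \leq \vol(\xi)^{1/n} \leq V$.
We may therefore assume that $t$ is smaller than a constant depending only on
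$n$, so small that the numbers
$$
u_i = t^{\rho^i}, \qquad 0 \leq i \leq n,
$$
satisfy $32u_i \leq u_{i+1} < 1$ for $i < n$.

The dimension of $\bp(\xi_{u_i})$ at $x$ is non--decreasing in $i$ and lies
between $1$ and $n$. Hence it takes the same value $d$ for two consecutive
indices $i$ and $i+1$. Let $Y$ be a component of $\bp(\xi_{u_i})$ of dimension
$d$ through $x$. It is then also a component of $\bp(\xi_{u_{i+1}})$. Let
$\beta \in [t,u_i]$ be the least number with $Y \subset \bp(\xi_\beta)$, and
put $D = \xi_\beta$. Then $D$, $A$, and $Y$ are as in Theorem \ref{old}, and
$\xi = D+\beta A$.

If $Y = X$, then (\ref{top}) gives $\vol(\xi) \leq Vu_i$. If $Y \neq X$, then
(\ref{comp}) holds with $s_0 = u_{i+1}/2$, and $\beta \leq s_0/16$. Since
$c + \kappa_0 \leq n$, Lemma \ref{l7} gives
$$
\vol_{X|Y}(\xi) \leq CV\,u_i^{\kappa_0}\,u_{i+1}^{-n} = CV\,u_i^{\kappa_0/2}.
$$
In both cases (\ref{sv}) yields $\epsilon_m(x,\xi)^d \leq CVt^{n\kappa}$, and
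(\ref{dist}) follows because $1 \leq d \leq n$.

If $h \geq t$, then $\epsilon_m(x,\xi_h) = 0$ and (\ref{dist}) gives the
required bound. If $h < t$, the concavity of $u \mapsto \epsilon_m(x,\xi_u)$
on $[0,t)$ gives $\epsilon_m(x,\xi_h) \geq (1-h/t)\epsilon_m(x,\xi)$. Hence
$$
0 \leq \epsilon_m(x,\xi) - \epsilon_m(x,\xi_h) \leq CV\,h\,t^{\kappa-1}
\leq CVh^\kappa.
$$

For the last assertion, fix a norm on $N^1(X)_\rr$ such that $A+\zeta$ is
ample whenever $\|\zeta\| \leq 1$. If $h = \|\xi-\xi'\| > 0$, then
$\xi' - \xi_h$ is ample, and so
$\epsilon_m(x,\xi) - \epsilon_m(x,\xi') \leq C\,\vol(\xi+A)h^\kappa$.
Exchanging $\xi$ and $\xi'$ completes the proof.

\medskip

We end with the one exponent that Theorem \ref{main} and Example \ref{ex}
leave undecided.

\begin{conjecture}
Theorem \ref{main} holds with $\gamma = 1$.
\end{conjecture}

Besides the cases recalled in the introduction, this is true whenever all the
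functions $s \mapsto v(\|D-sA\|)$, $v \in \vv$, are linear on a common
interval $[0,s_0]$. Indeed, $\theta' = s_0$ can then be used for every
$\delta < 1/4$ in the proof of Theorem \ref{main}, so that
$\theta \geq s_0/2$. Lemma \ref{l3}, the inequality (\ref{step}) with
$\sigma = 1/16$, and Lemma \ref{l6} then give
$$
\vol_{X|Y}\Big(D + \frac{\delta s_0}{32}A\Big)
\leq C\,\frac{\vol(D)}{s_0^c}\,\delta.
$$
In general $\theta'$ shrinks with $\delta$, so (\ref{step}) has to be iterated
with $\delta$ fixed, and the factor $n6^n$ is lost at each step.

\end{document}
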